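\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,esint}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbf A}
\newcommand{\D}{\mathbf D}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathfrak e}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dz}{\,\mathrm dz}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ca}{cap}

\begin{document}

\title[Global higher integrability for all exponents]{Global higher integrability for porous medium and doubly nonlinear systems in the full range of exponents}
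\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy--Dirichlet problem for systems modelled on
\[
\partial_t(|u|^{q-1}u)-\Div(|Du|^{p-2}Du)=\Div(|F|^{p-2}F)
\]
and show that $Du$ is integrable beyond the exponent $p$ up to the lateral and the initial boundary. All $p>1$ and $q>0$ are admitted, the domain only has to support Hardy's inequality, and the global estimate has no scaling deficit. For porous medium systems this extends a theorem of Moring, Scheven, Schwarzacher and Singer from $m>1$ to all $m>0$ and removes its Sobolev extension hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with gradient estimates for the Cauchy--Dirichlet problem
\begin{equation}\label{eq:CD}
\left\{\begin{array}{cl}
\partial_t(|u|^{q-1}u)-\Div\A(x,t,u,Du)=\Div(|F|^{p-2}F)&\text{in }\Omega_T:=\Omega\times(0,T),\\[1ex]
u=g&\text{on }\partial_{\mathrm{par}}\Omega_T.
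\end{array}\right.
\end{equation}
Here $\Omega\subset\R^n$, $n\ge2$, is bounded and open, $u$ takes values in $\R^N$, $q>0$, and the vector field $\A$ is measurable in $(x,t)$ and has $p$-growth for some $p>1$. For $p=2$ and $q=\frac1m$, the map $v=|u|^{q-1}u$ solves a system of porous medium type, with prototype $\partial_tv-\Delta(|v|^{m-1}v)=\Div F$. A weak solution has $Du\in L^p(\Omega_T)$. We ask whether slightly better data force $Du\in L^{p(1+\eps)}(\Omega_T)$.

Self-improvement of this kind goes back to Gehring \cite{Ge} and Meyers \& Elcrat \cite{ME}. Kilpel\"ainen \& Koskela \cite{KK} proved it up to the boundary for elliptic equations in domains with uniformly $p$-thick complement. For parabolic systems with $q=1$, the interior result is due to Giaquinta \& Struwe \cite{GSt} if $p=2$ and to Kinnunen \& Lewis \cite{KL1} if $p>\frac{2n}{n+2}$. Parviainen \cite{P1,P2} obtained its boundary version.

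The porous medium equation was first treated by Gianazza \& Schwarzacher \cite{GS1,GS2}. Systems with $m>\frac{n-2}{n+2}$ followed in \cite{BDKoS,BDS1}, and doubly nonlinear systems in \cite{BDKS,BDS2,MSS}. For $q>1$, the theorem of Moring, Sch\"atzler \& Scheven \cite{MSS} requires the supercriticality condition
\begin{equation}\label{eq:super}
p>\frac{n(q+1)}{n+q+1}
\end{equation}
and also $q<\max\{\frac{n+2}{n-2},\frac{2p}n+1\}$. They point out that removing the second restriction is an open problem for systems, even if $p=q+1$; for non-negative scalar solutions in that case see \cite{SS}. Below the threshold \eqref{eq:super}, B\"ogelein, Duzaar, Gianazza \& Liao \cite{BDGL1,BDGL2} obtained higher integrability for $p=2$ and for $q=1$ by first proving local boundedness, which needs additional hypotheses. Li \cite{Li} has studied local boundedness and higher integrability for subcritical doubly nonlinear systems. All results in this paragraph concern the interior.

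Much less is known at the boundary when $q\ne1$. The work closest to ours is that of Moring, Scheven, Schwarzacher \& Singer \cite{MSSS}. They proved global higher integrability for porous medium systems with $m>1$, provided that $\R^n\setminus\Omega$ is uniformly $2$-thick and that $\Omega$ is a Sobolev extension domain. Her\'an \& Rainer \cite{HR} treated a subquadratic doubly nonlinear system with vanishing lateral boundary values. For $q=1$ there are also global Calder\'on--Zygmund estimates under regularity assumptions on the vector field and the boundary, see \cite{BBKOS} and, in the subcritical range, \cite{CNZ}. We show that the global result needs neither a restriction on $p$ and $q$ nor the extension property, and that thickness can be weakened to Hardy's inequality.

\subsection{Statement of the result}

For $a,b\in\R^N$ and $\alpha>0$ we write
\[
\bm a^\alpha:=|a|^{\alpha-1}a,\qquad \ee(a,b):=\big|\bm a^{\frac{q+1}2}-\bm b^{\frac{q+1}2}\big|^2 .
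\]
Let $\A\colon\Omega_T\times\R^N\times\R^{Nn}\to\R^{Nn}$ be a Carath\'eodory map with
\begin{equation}\label{eq:A}
\A(x,t,u,\xi)\cdot\xi\ge\nu|\xi|^p,\qquad|\A(x,t,u,\xi)|\le L|\xi|^{p-1},
\end{equation}
where $0<\nu\le L$. The data are assumed to satisfy, for some $\eps>0$,
\begin{equation}\label{eq:data}
\begin{gathered}
F\in L^{p(1+\eps)}(\Omega_T),\qquad g\in L^{p(1+\eps)}\big(0,T;W^{1,p(1+\eps)}(\Omega)\big),\\
\bm g^{q+1}\in W^{1,1+\eps}\big(0,T;L^{1+\eps}(\Omega)\big).
\end{gathered}
\end{equation}
In particular $g\in C([0,T];L^{q+1}(\Omega))$. We collect the data in the function
\[
G:=|F|^p+|Dg|^p+|\partial_t\bm g^{q+1}|\in L^{1+\eps}(\Omega_T).
\]

\begin{definition}
A map $u\in C([0,T];L^{q+1}(\Omega,\R^N))\cap L^p(0,T;W^{1,p}(\Omega,\R^N))$ is a \emph{weak solution} in $\Omega_T$ if
\[
\iint_{\Omega_T}\big[\bm u^q\cdot\partial_t\varphi-\A(x,t,u,Du)\cdot D\varphi\big]\dz=\iint_{\Omega_T}|F|^{p-2}F\cdot D\varphi\dz
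\]
for all $\varphi\in C_0^\infty(\Omega_T,\R^N)$. It is a \emph{global weak solution} to \eqref{eq:CD} if in addition $u(\cdot,0)=g(\cdot,0)$ and $(u-g)(\cdot,t)\in W^{1,p}_0(\Omega,\R^N)$ for a.e.\ $t$. A \emph{local weak solution} is a map that is a weak solution in every cylinder compactly contained in $\Omega_T$.
\end{definition}

\begin{definition}
Let $d(x):=\dist(x,\partial\Omega)$. The set $\Omega$ \emph{supports the $p$-Hardy inequality} with constant $c_H$ if
\begin{equation}\label{eq:hardy}
\int_\Omega\frac{|f|^p}{d^p}\dx\le c_H\int_\Omega|Df|^p\dx\qquad\text{for all }f\in W^{1,p}_0(\Omega).
\end{equation}
\end{definition}

This holds whenever $\R^n\setminus\Omega$ is uniformly $p$-thick, see Section~\ref{sec:hardy}. For $z_o=(x_o,t_o)$ and $R,S>0$ we put
\[
Q_{R,S}(z_o):=B_R(x_o)\times(t_o-S,t_o),\qquad Z_{R,S}(a,b):=\frac{|a-b|^p}{R^p}+\frac{\ee(a,b)}S .
\]

\begin{theorem}\label{thm:main}
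Let $p>1$ and $q>0$, and let $\Omega$ be a bounded open set that supports the $p$-Hardy inequality. There is $\eps_o=\eps_o(n,N,p,q,\nu,L,c_H)\in(0,1]$ with the following property. If \eqref{eq:A} and \eqref{eq:data} hold with $\eps\in(0,\eps_o]$, then every global weak solution to \eqref{eq:CD} satisfies $Du\in L^{p(1+\eps)}(\Omega_T,\R^{Nn})$ and
\begin{equation}\label{eq:global}
\iint_{\Omega_T}|Du|^{p(1+\eps)}\dz\le c\iint_{\Omega_T}G^{1+\eps}\dz .
\end{equation}
Moreover, for all $z_o\in\R^n\times(0,T]$ and $R,S>0$,
\begin{equation}\label{eq:local}
\iint_{Q_{R,S}(z_o)\cap\Omega_T}|Du|^{p(1+\eps)}\dz\le c\iint_{Q_{2R,2S}(z_o)\cap\Omega_T}\big[Z_{R,S}(u,g)+G\big]^{1+\eps}\dz .
\end{equation}
The constant $c$ depends only on $n,N,p,q,\nu,L,c_H$ and $\eps$.
\end{theorem}

The substitution $p=2$, $q=\frac1m$, $u=\bm v^m$, $g=\bm h^m$, which also fixes the notion of solution, gives the porous medium case.

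\begin{corollary}\label{cor:pme}
Let $m>0$, let $\A$ satisfy \eqref{eq:A} with $p=2$, and let $\Omega$ be a bounded open set that has uniformly $2$-thick complement or, more generally, supports the $2$-Hardy inequality. For $0<\eps\le\eps_o(n,N,m,\nu,L,c_H)$ suppose that $F\in L^{2+\eps}(\Omega_T)$ and
\[
\bm h^m\in L^{2+\eps}\big(0,T;W^{1,2+\eps}(\Omega)\big),\qquad \bm h^{m+1}\in W^{1,1+\frac\eps2}\big(0,T;L^{1+\frac\eps2}(\Omega)\big).
\]
Then every global weak solution to $\partial_tv-\Div\A(x,t,v,D\bm v^m)=\Div F$ with $v=h$ on $\partial_{\mathrm{par}}\Omega_T$ satisfies
\[
\iint_{\Omega_T}|D\bm v^m|^{2+\eps}\dz\le c\iint_{\Omega_T}\big[|F|^2+|D\bm h^m|^2+|\partial_t\bm h^{m+1}|\big]^{1+\frac\eps2}\dz .
\]
\end{corollary}

\begin{remark}
Corollary~\ref{cor:pme} strengthens the higher integrability theorem of \cite{MSSS} in three ways.
\begin{enumerate}
\item It covers every $m>0$ instead of $m>1$. This includes the subcritical range $m\le\frac{n-2}{n+2}$, with no extra assumption on the solution.
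\item The extension property is not needed. A slit disc and a planar domain with an outward cusp are now admissible. So is a punctured ball for $n\ge3$, whose complement is not even uniformly $2$-thick.
\item The condition on the time derivative of the datum is weaker. In \cite{MSSS} it reads $\partial_t\bm h^m\in L^{\frac{m(2+\eps)}{2m-1}}$, and for $m>1$ we have $|h|^{m+1}\le1+|h|^{2m}$ and
\[
|\partial_t\bm h^{m+1}|\le c|h||\partial_t\bm h^m|\le c\big(|h|^{2m}+|\partial_t\bm h^m|^{\frac{2m}{2m-1}}\big).
\]
\end{enumerate}
The local estimate \eqref{eq:local} is of Caccioppoli type. The one in \cite{MSSS} is of reverse H\"older type with a scaling deficit, and we do not reproduce that form. Note also that our constant $c$ depends on $\eps$.
\end{remark}

The proof also yields an interior result.

\begin{theorem}\label{thm:int}
Let $p>1$ and $q>0$, assume \eqref{eq:A}, and let $0<\eps\le\eps_1(n,N,p,q,\nu,L)$. If $u$ is a local weak solution and $|F|^p+|u|^{q+1}\in L^{1+\eps}_{\mathrm{loc}}(\Omega_T)$, then $Du\in L^{p(1+\eps)}_{\mathrm{loc}}(\Omega_T)$, and
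\[
\iint_{Q_{R,S}(z_o)}|Du|^{p(1+\eps)}\dz\le c\iint_{Q_{2R,2S}(z_o)}\big[Z_{R,S}(u,a)+|F|^p\big]^{1+\eps}\dz
\]
for all $a\in\R^N$ and $Q_{2R,2S}(z_o)\Subset\Omega_T$, with $c=c(n,N,p,q,\nu,L,\eps)$. The hypothesis on $|u|^{q+1}$ holds automatically if $(q+1)(1+\eps)\le p\frac{n+q+1}n$.
\end{theorem}

Thus interior higher integrability holds in the whole range \eqref{eq:super}, which answers the question from \cite{MSS} mentioned above. In the subcritical range, any integrability of $u$ above $q+1$ and of $F$ above $p$ suffices. For $q=1$, the corresponding theorem of \cite{BDGL2} assumes $u\in L^r_{\mathrm{loc}}$ with $r>\frac{n(2-p)}p$, $F\in L^s_{\mathrm{loc}}$ with $s>n+p$, and a further structure condition on $\A$. For other exponents, Theorem~\ref{thm:int} may overlap with \cite{Li}.

\subsection{Technical novelties and plan of the paper}

The higher integrability proofs cited above derive reverse H\"older inequalities, on intrinsic cylinders in the nonlinear parabolic cases. The restrictions on the exponents come from Sobolev's inequality and from the construction of the cylinders. Our gradient estimates use neither. For each level $\lambda$ we construct a map $w$ with
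\begin{equation}\label{eq:lip}
|w(x,t)-w(x',t)|\le\lambda|x-x'|,\qquad \ee\big(w(x,t),w(x,t')\big)\le\lambda^p|t-t'|
\end{equation}
that agrees with $u$ outside a small set, and we bound the energy of $u$ on $\{u\ne w\}$. This is the Lipschitz truncation method of Acerbi \& Fusco \cite{AF} and Lewis \cite{Le2}, developed for parabolic systems with $q=1$ in \cite{KL2,DSSV}. Three points need new arguments for general $q$.

First, the system controls averages of $\bm u^q$, whose oscillation cannot be bounded by the gradient when $q$ is large. We cut off the large values of $u$ in the test function. This costs a maximal function of the critical power $|Du|^p$, but only with a small factor. The result is a two-point inequality; for $q=1$, related estimates are in Kim \& Kinnunen \cite{KiKi}. Second, the time scale in \eqref{eq:lip} depends on the values of $w$. We therefore extend in the space of triples $(x,t,u)$ and obtain $w$ as a fixed point. Third, $w$ has no time derivative. We double the time variable, an idea of Kruzhkov that Otto \cite{Ot} applied to doubly nonlinear equations, and let the width of the kernel depend on $\ee(u,w)$.

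The boundary enters through a single weighted energy estimate, in which a small power of $|u-g|/d$ is absorbed by Hardy's inequality. Small powers are absorbed in a similar way by Koskela \& Zhong \cite{KZ}. The datum $g$ is never evaluated outside $\Omega_T$.

Section~\ref{sec:prelim} collects tools, and Section~\ref{sec:energy} contains the energy estimates. The two-point inequalities are proved in Section~\ref{sec:poincare}, and the truncation is built in Section~\ref{sec:trunc}. Section~\ref{sec:proof} completes the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $z=(x,t)$ and $z'=(x',t')$. Unless stated otherwise, constants $c,c_1,c_2,\dots$ depend only on $n,N,p,q,\nu,L$, and $\approx$ denotes two-sided bounds with such constants. Further dependencies are shown as in $c_\eta$. We fix a smooth function $\beta\colon\R\to[0,1]$ with $\beta=1$ on $(-\infty,1]$, $\beta=0$ on $[2,\infty)$ and $|\beta'|\le2$, and put $\beta(\infty):=0$. For a weak solution $u$ let
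\[
X:=\A(x,t,u,Du)+|F|^{p-2}F,\qquad W:=|Du|+|F|,
\]
so that $|X|\le cW^{p-1}$. If $u$ is a weak solution in $U\times I$, then by approximation
\begin{equation}\label{eq:slice}
\int_U\big(\bm u^q(\cdot,t')-\bm u^q(\cdot,t)\big)\cdot\psi\dx=-\int_t^{t'}\!\!\int_UX\cdot D\psi\dx\dd\tau
\end{equation}
for all $t,t'\in\bar I$ and all compactly supported $\psi\in W^{1,p}(U,\R^N)\cap L^{q+1}(U,\R^N)$.

\subsection{Auxiliary tools}

Put
\[
\bb(a,b):=\tfrac q{q+1}|a|^{q+1}+\tfrac1{q+1}|b|^{q+1}-\bm a^q\cdot b,\qquad\gamma_a(r):=(|a|+r)^{q-1}r^2 .
\]
The following consequences of Taylor's formula are standard, cf.\ \cite[Section 3]{BDKS}. With constants depending on $\alpha>0$,
\begin{equation}\label{eq:power}
|\bm a^\alpha-\bm b^\alpha|\approx(|a|+|b|)^{\alpha-1}|a-b|\approx(|a|+|a-b|)^{\alpha-1}|a-b| .
\end{equation}
Moreover, $\ee(a,b)\le c|\bm a^{q+1}-\bm b^{q+1}|$ and
\begin{equation}\label{eq:e}
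\ee(a,b)\approx\bb(a,b)\approx(\bm a^q-\bm b^q)\cdot(a-b)\approx|\bm a^q-\bm b^q||a-b|\approx\gamma_a(|a-b|).
\end{equation}
The definition of $\gamma_a$ gives, for $\Lambda\ge1$,
\begin{equation}\label{eq:gamma}
\Lambda\gamma_a(r)\le\gamma_a(\Lambda r)\le\Lambda^{q+2}\gamma_a(r),\qquad\gamma_b(r)\approx\gamma_a(r)\ \text{ if }|a-b|\le r .
\end{equation}

\begin{lemma}\label{lem:elem}
Let $a,a',b,b'\in\R^N$ and $\Lambda\ge1$.
\begin{enumerate}
\item[(i)] If $|a-b|\le\Lambda|a-a'|$, then $\ee(a,b)\le c_\Lambda\ee(a,a')$. If $\ee(a,b)\le\Lambda\ee(a,a')$, then $|a-b|\le c_\Lambda|a-a'|$.
\item[(ii)] If $|a-b|,|a'-b'|\le\frac14|a-a'|$, then $\ee(b,b')\approx\ee(a,a')$.
\item[(iii)] If $|\bm a^q-\bm b^q|\le|\bm a^q-(\bm a')^q|$, then $|a-b|\le c|a-a'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from \eqref{eq:e} and \eqref{eq:gamma}. For (iii) use \eqref{eq:power} with $\alpha=\frac1q$ and the fact that $r\mapsto(s+r)^{\alpha-1}r$ is increasing for $s\ge0$.
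\end{proof}

The next lemma is a version of Simon's absorption argument \cite{Si}.

\begin{lemma}\label{lem:absorb}
There is $\vartheta=\vartheta(n,p)>0$ with the following property. Let $A\ge0$, $0\le f\in L^1(Q_{2R,2S}(z_o))$, and suppose that
\[
\iint_{Q_{sR,sS}(z_1)}f\dz\le\vartheta\iint_{Q_{2sR,2sS}(z_1)}f\dz+s^{-2p}A
\]
whenever $Q_{2sR,2sS}(z_1)\subset Q_{2R,2S}(z_o)$. Then $\iint_{Q_{R,S}(z_o)}f\dz\le cA$.
\end{lemma}

\begin{proof}
Let $\mathsf S<\infty$ be the supremum of $s^{2p}\iint_{Q_{sR,sS}(z_1)}f\dz$ over all such pairs $(s,z_1)$. Up to a null set, $Q_{sR,sS}(z_1)$ is covered by $c(n)$ cylinders $Q_{sR/4,sS/4}(z')$ with $z'$ in its closure, and each pair $(\frac s2,z')$ is admissible. The hypothesis for $(\frac s4,z')$ gives $\mathsf S\le c(n)(2^{2p}\vartheta\mathsf S+4^{2p}A)$. Choose $\vartheta=2^{-2p-1}/c(n)$.
\end{proof}

Let $f\ge0$ be defined on a cylinder $B\times I$, where $B$ is a ball, and extend it by zero. We denote by $M_xf$ and $M_tf$ its uncentred maximal functions in $x$ and in $t$. Both operators are bounded on $L^s$ for $s>1$ and satisfy
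\begin{equation}\label{eq:weak}
|\{Mf>2\lambda\}|\le\frac c\lambda\iint_{\{f>\lambda\}}f\dz .
\end{equation}
If $x\in B$ is a Lebesgue point of $f\in W^{1,1}(B)$ and $B'\subset B\cap B_{3r}(x)$ is a ball of radius $r$, the Riesz potential estimate on the convex set $B\cap B_{3r}(x)$ gives
\begin{equation}\label{eq:riesz}
\fint_{B'}|f-f(x)|\dd y\le c\,r\,M_x|Df|(x).
\end{equation}

\subsection{Hardy's inequality}\label{sec:hardy}

A closed set $C\subset\R^n$ is uniformly $p$-thick if there are $\mu,r_o>0$ with
\[
\ca_p\big(C\cap\overline B_r(x),B_{2r}(x)\big)\ge\mu\ca_p\big(\overline B_r(x),B_{2r}(x)\big)\qquad\text{for }x\in C,\ 0<r<r_o .
\]
Lewis \cite{Le1} proved that \eqref{eq:hardy} holds if $C=\R^n\setminus\Omega$ satisfies this condition for all radii. Since $\Omega$ is bounded, the condition for $r<r_o$ implies the one for all radii with a smaller $\mu$. Hence $c_H$ then depends on $n,p,\mu$ and $\diam\Omega/r_o$.

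\section{Energy estimates}\label{sec:energy}

In this section $U\subset\R^n$ is bounded and open, $I=(t_1,t_2)$ is bounded, $F\in L^p(U\times I)$, and $u$ is a weak solution in $U\times I$.

\subsection{A weighted energy inequality}

We want to use weights that depend on $|u-b|$ and $\ee(u,b)$ for a comparison map $b$. These quantities are not regular enough as functions of $\bm u^q$ and $\bm b^{q+1}$, so we modify them where one argument is much smaller than the other. For $(a,b)\ne(0,0)$ let $P(a,b):=\beta\big(\frac{|b|}{2|a|}\big)a$. For $a\ne b$ define
\begin{align*}
\rho(a,b)&:=|P(a,b)-P(b,a)|,\\
\sigma(a,b)&:=\big(|P(a,b)|^2+|P(b,a)|^2\big)^{\frac{q-1}2}\rho(a,b)^2,\\
E(a,b)&:=\tfrac q{q+1}|a|^{q+1}+\beta\Big(\frac{|a|}{K_o|b|}\Big)\Big(\tfrac1{q+1}|b|^{q+1}-\bm a^q\cdot b\Big),
\end{align*}
and set these functions to zero for $a=b$. We write $\partial_v$ for the gradient with respect to $v=\bm a^q$ at fixed $b$, and $\nabla$ for the derivative with respect to $(a,b)$. For $a\ne b$ let
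\[
\Xi_0:=\partial_vE,\qquad\Xi_1:=E\,\partial_v\log\rho,\qquad\Xi_2:=E\,\partial_v\log\sigma .
\]

\begin{lemma}\label{lem:aux}
One can fix $K_o=K_o(N,q,\nu,L)\ge4$ so that the following holds on $\{a\ne b\}$.
\begin{enumerate}
\item[(i)] $\rho\approx|a-b|$ and $\sigma\approx E\approx\ee(a,b)$.
\item[(ii)] $|\nabla^i\log\rho|+|\nabla^i\log\sigma|\le c|a-b|^{-i}$ for $i=1,2$.
\item[(iii)] The maps $\Xi_i$ are $C^1$, with $|\Xi_i|\le c|a-b|$, $|\nabla\Xi_i|\le c$ and $|\partial_a\Xi_0-\mathrm{Id}|\le\frac\nu{2L}$.
\item[(iv)] $|\partial_bE|+E|\partial_b\log\rho|+E|\partial_b\log\sigma|\le c|b|^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\frac12|a|\le|b|\le2|a|$, then $P(a,b)=a$ and $P(b,a)=b$. If $|b|>2|a|$, then $P(b,a)=b$ and $|P(a,b)|\le\frac12|b|$. The remaining case is symmetric. This proves (i) for $\rho$ and $\sigma$. The function $E$ is a convex combination of $\bb(a,b)$ and $\bb(a,0)$, and the latter occurs only if $|a|\ge4|b|$. Hence $E\approx\ee$. Part (ii) follows from (i), because $P$ is smooth away from the origin and homogeneous of degree one.

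We have $\Xi_0=a-b$ for $|a|\le K_o|b|$ and $\Xi_0=a$ for $|a|\ge2K_o|b|$. In between, with $y=\frac{|a|}{K_o|b|}$,
\[
\Xi_0=a-\beta(y)b+\frac{y\beta'(y)}q\Big(\frac{|b|^{q+1}}{(q+1)|a|^q}-\frac{a\cdot b}{|a|}\Big)\frac a{|a|} .
\]
There $|\partial_b\Xi_0|\le c$ and $|\partial_a\Xi_0-\mathrm{Id}|\le c|b|/|a|\le c/K_o$ with $c=c(N,q)$. This gives (iii) for $\Xi_0$ once $K_o$ is large.

In $\{|b|>4|a|\}$ the functions $\rho$ and $\sigma$ do not depend on $a$, so $\Xi_1=\Xi_2=0$. In $\{|b|<5|a|\}$ we have $\partial_v=J(a)\partial_a$, where $J$ is smooth and homogeneous of degree $1-q$. In that set
\[
|a-b|\le6|a|,\qquad E\le c|a|^{q-1}|a-b|^2,\qquad|\nabla E|\le c|a|^{q-1}|a-b| .
\]
Together with (ii), this proves (iii). Finally, the left side of (iv) vanishes for $|a|>2K_o|b|$ and is at most $c(|a|+|b|)^q$ everywhere.
\end{proof}

For a function $k(x,t,\rho,\sigma)\ge0$ on $U\times\bar I\times(0,\infty)^2$ let $\partial_1:=\rho\partial_\rho$, $\partial_2:=\sigma\partial_\sigma$, and, with multi-indices $\alpha\in\N_0^2$,
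\[
[k]:=\sum_{1\le|\alpha|\le2}|\partial^\alpha k|,\qquad[k]_x:=\sum_{|\alpha|\le1}|\partial^\alpha D_xk| .
\]
We call $k$ \emph{admissible} if it vanishes for $x$ outside a compact subset of $U$ and if $k$, $\partial_tk$ and the derivatives in $[k]$ and $[k]_x$ are bounded and continuous.

\begin{lemma}\label{lem:energy}
Let $b\in L^p(I;W^{1,p}(U,\R^N))$ with $\bm b^{q+1}\in W^{1,1}(I;L^1(U,\R^N))$, and let $k$ be admissible. Assume that $k=0$ for $t$ near $t_1$ or that $u(\cdot,t_1)=b(\cdot,t_1)$. Then
\begin{align*}
\iint_{\{u\ne b\}}\big[\tfrac\nu4k|Du|^p-\partial_tk\,E\big]\dz
&\le c\iint_{\{u\ne b\}}\big[[k]|Du|^p+[k]_x|u-b|W^{p-1}\big]\dz\\
&\quad+c\iint_{\{u\ne b\}}(k+[k])\big(|F|^p+|Db|^p+|\partial_t\bm b^{q+1}|\big)\dz ,
\end{align*}
where $\rho$, $\sigma$ and $E$ are evaluated at $(u,b)$.
\end{lemma}

\begin{proof}
In this proof $C$ may depend on $k$. For $a\ne b$ put
\[
\mathcal E(x,t,a,b):=kE,\qquad\Phi(x,t,a,b):=\partial_v\mathcal E=k\,\Xi_0+\partial_1k\,\Xi_1+\partial_2k\,\Xi_2,
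\]
and let both vanish for $a=b$. By Lemma~\ref{lem:aux}, off the diagonal we have $|\Phi|\le C|a-b|$ and
\begin{equation}\label{eq:Phi}
|\partial_a\Phi-k\,\mathrm{Id}|\le\tfrac\nu{2L}k+c[k],\qquad|\partial_b\Phi|\le c(k+[k]),\qquad|D_x\Phi|\le c[k]_x|a-b| .
\end{equation}
Thus $\Phi$ is Lipschitz in $(a,b)$, uniformly in $(x,t)$, and $\mathcal E$ is $C^1$ in $v$ also across the diagonal. By Lemma~\ref{lem:aux}\,(iv), $\mathcal E$ is Lipschitz in the variable $\bm b^{q+1}$, with derivative at most $c(k+[k])$ off the diagonal.

The map $\varphi:=\Phi(x,t,u,b)$ lies in $L^p(I;W^{1,p}(U))\cap L^\infty(I;L^{q+1}(U))$ and has compact support in $x$. Its gradient vanishes a.e.\ on $\{u=b\}$. On $\{u\ne b\}$, the chain rule, \eqref{eq:A}, \eqref{eq:Phi} and Young's inequality give
\[
X\cdot D\varphi\ge\tfrac\nu4k|Du|^p-c[k]|Du|^p-c(k+[k])(|F|^p+|Db|^p)-c[k]_x|u-b|W^{p-1}.
\]
With $\Theta:=\bm b^{q+1}$, it therefore suffices to show that
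\begin{equation}\label{eq:chain}
\iint_{U\times I}X\cdot D\varphi\dz\le\iint_{\{u\ne b\}}\big[\partial_tk\,E+c(k+[k])|\partial_t\Theta|\big]\dz .
\end{equation}

We use time differences in the manner of Alt \& Luckhaus \cite{AL}. A subscript $h>0$ denotes evaluation at time $t+h$, and $X^h:=\frac1h\int_t^{t+h}X\dd\tau$. Integrals are taken over $U\times(t_1,t_2-h)$, and we suppress $x$. Write
\[
\tfrac1h\big[\mathcal E(t+h,u_h,b_h)-\mathcal E(t,u,b)\big]=\mathrm I^h+\mathrm{II}^h,\qquad
\mathrm{II}^h:=\tfrac1h\big[\mathcal E(t+h,u,b_h)-\mathcal E(t,u,b)\big].
\]
The integral of the left side telescopes. Since $0\le\mathcal E\le C\ee(u,b)$, the assumption at $t_1$ shows that the lower limit of this integral as $h\downarrow0$ is non-negative.

We integrate $\Phi$ along the segment from $\bm u^q$ to $\bm u_h^q$. By Lemma~\ref{lem:elem}\,(iii) and \eqref{eq:e},
\[
\mathrm I^h\le\tfrac1h(\bm u_h^q-\bm u^q)\cdot\big[\varphi_h+C\psi\,(u_h-u)\big],
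\]
where $\psi\in C_0^\infty(U,[0,1])$ equals $1$ on the spatial support of $k$. Hence \eqref{eq:slice} yields
\[
\iint\mathrm I^h\dz\le-\iint X^h\cdot D\big[\varphi_h+C\psi\,(u_h-u)\big]\dz\longrightarrow-\iint_{U\times I}X\cdot D\varphi\dz .
\]

Next, $|\mathrm{II}^h|\le C\ee(u,b)+\frac Ch|\Theta_h-\Theta|$, and this majorant converges in $L^1$ and a.e. At a.e.\ point of $\{u\ne b\}$, the upper limit of $\mathrm{II}^h$ is at most the integrand on the right of \eqref{eq:chain}. On $\{u=b\}$ we have $\mathrm{II}^h\le\frac Ch\ee(b,b_h)$, which tends to zero a.e. Indeed, $\ee(b,b_h)=O(|\Theta_h-\Theta|^2)$ where $b\ne0$. Where $b=0$ we have $\ee(b,b_h)=|\Theta_h-\Theta|$, and $\partial_t\Theta=0$ a.e.\ on that set. Fatou's lemma now gives \eqref{eq:chain}.
\end{proof}

\subsection{Estimates near the lateral and the initial boundary}

Let $\delta\in C^\infty(U)$ be positive with $|D\delta|\le1$. For $\kappa>0$ and $\eps\in(0,1]$ put $t_\kappa:=t-t_1+\kappa$ and
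\[
Y_1:=\frac{\rho^p}{\delta^p},\qquad Y_2:=\frac\sigma{t_\kappa},\qquad Y:=Y_1+Y_2,\qquad\omega:=\Big(\frac1Y+\kappa t_\kappa\Big)^{-\eps}.
\]
Then $\omega\le\min\{Y^\eps,\kappa^{-2\eps}\}$. Since $|\partial^\alpha Y|\le cY$ and $|\partial^\alpha D_xY|\le cY/\delta$ for $|\alpha|\le2$, we have
\begin{equation}\label{eq:omega}
[\omega]\le c\eps\omega,\qquad[\omega]_x\le c\eps\omega/\delta .
\end{equation}
Moreover,
\begin{equation}\label{eq:omegat}
\frac{\eps\omega}{t_\kappa}\ge-\partial_t\omega=\frac{\eps\omega}{t_\kappa}\cdot\frac{Y_2Y^{-2}+\kappa t_\kappa}{Y^{-1}+\kappa t_\kappa}\ge\frac{\eps\omega}{t_\kappa}\cdot\frac{Y_2}Y .
\end{equation}
In the integrals below, these functions are evaluated at $\rho(u,g)$ and $\sigma(u,g)$, and $\omega:=0$ on $\{u=g\}$. For a cut-off function $\zeta$ we write
\[
Z_\zeta:=|D\zeta|^p|u-g|^p+|\partial_t\zeta|\,\ee(u,g).
\]

\begin{lemma}\label{lem:weighted}
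Let $g\in L^p(I;W^{1,p}(U))$ with $\bm g^{q+1}\in W^{1,1}(I;L^1(U))$, and let $\zeta\in C^\infty(U\times\bar I,[0,1])$ have compact support in $U\times\bar I$. Assume that $\zeta=0$ for $t$ near $t_1$ or that $u(\cdot,t_1)=g(\cdot,t_1)$. If $\eps$ is small in terms of $n,N,p,q,\nu,L$, then
\begin{equation}\label{eq:weighted}
\iint\zeta^{2p}\omega\big(|Du|^p+\eps Y_2\big)\dz\le c\eps\iint\zeta^{2p}\omega Y_1\dz+c\iint\zeta^p\omega\,(G+Z_\zeta)\dz ,
\end{equation}
with integrals over $U\times I$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:energy} with $b=g$ and the admissible weight $k=\zeta^{2p}\omega$. By \eqref{eq:omega} and Young's inequality, $[k]\le c\eps k$ and
\[
c[k]_x|u-g|W^{p-1}\le\big(c\eps+\tfrac\nu8\big)k|Du|^p+c\eps kY_1+c\zeta^p\omega\,(|F|^p+Z_\zeta).
\]
By \eqref{eq:omegat}, $E\approx\sigma$ and $Y_2^2/Y\ge Y_2-Y_1$,
\[
-\partial_tk\,E\ge\tfrac1c\eps k\,(Y_2-Y_1)-c\zeta^p\omega Z_\zeta .
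\]
For small $\eps$, the terms containing $|Du|^p$ can be absorbed.
\end{proof}

The next lemma is the only place where the boundary conditions and Hardy's inequality are used.

\begin{lemma}\label{lem:boundary}
Let $\Omega$ satisfy \eqref{eq:hardy}, and let \eqref{eq:data} hold with $\eps$ small in terms of $n,N,p,q,\nu,L,c_H$. If $u$ is a global weak solution to \eqref{eq:CD} and $\zeta\in C^\infty(\R^{n+1},[0,1])$, then
\[
\iint_{\Omega_T}\zeta^{2p}\Big[\frac{|u-g|^p}{d^p}+\frac{\ee(u,g)}t\Big]^{1+\eps}\dz\le c\iint_{\Omega_T\cap\{\zeta>0\}}(G+Z_\zeta)^{1+\eps}\dz ,
\]
where $c$ also depends on $c_H$ and $\eps$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $c_H$. Take $U\times I=\Omega_T$, and let $\delta\approx d$ be a regularized distance \cite[Chapter VI]{St}, scaled so that $|D\delta|\le1$. The functions $\psi_j:=1-\beta(j\delta)$ have compact support in $\Omega$, tend to $1$, and satisfy $|D\psi_j|\le4\delta^{-1}\mathbf 1_{\{\delta\le2/j\}}$. By \eqref{eq:hardy} we have $Y\in L^1(\Omega_T)$, and $\omega$ is bounded. We may thus apply \eqref{eq:weighted} to $\psi_j\zeta$ and let $j\to\infty$. So \eqref{eq:weighted} holds for $\zeta$ itself, and all its terms are finite.

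Let $f:=\zeta^2\omega^{1/p}(u-g)$. By \eqref{eq:omega} and Lemma~\ref{lem:aux}\,(ii),
\[
|Df|^p\le c\zeta^{2p}\omega\big(|Du|^p+\eps Y_1\big)+c\zeta^p\omega\,(G+Z_\zeta).
\]
For a.e.\ $t$ we have $f/\delta\in L^p(\Omega)$. Hence $\psi_jf\to f$ in $W^{1,p}(\Omega)$, and $f(\cdot,t)\in W_0^{1,p}(\Omega)$. Applying \eqref{eq:hardy} to $f$ and then using \eqref{eq:weighted}, we get
\[
\iint\zeta^{2p}\omega Y_1\dz\le c\eps\iint\zeta^{2p}\omega Y_1\dz+c\iint\zeta^p\omega\,(G+Z_\zeta)\dz .
\]
For small $\eps$ we absorb the first term on the right. Another use of \eqref{eq:weighted} gives, with $c_*=c/\eps$,
\[
\iint\zeta^{2p}\omega Y\dz\le c_*\iint\zeta^p\omega\,(G+Z_\zeta)\dz .
\]
The part of the right side where $\zeta^pY\ge2c_*(G+Z_\zeta)$ can be absorbed. Elsewhere
\[
\zeta^p\omega\le(\zeta^pY)^\eps\le\big(2c_*(G+Z_\zeta)\big)^\eps .
\]
The claim follows from Fatou's lemma as $\kappa\downarrow0$.
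\end{proof}

\subsection{Estimates for comparison maps without a time derivative}

\begin{lemma}\label{lem:rough}
Let $u$ be a weak solution in $Q:=Q_{2R,2S}(z_o)$, and let $Q':=Q_{R,S}(z_o)$. Suppose that $w\colon\R^{n+1}\to\R^N$ satisfies \eqref{eq:lip} for some $\lambda>0$. Then for every $\eta\in(0,1)$,
\[
\iint_{Q'\cap\{0<Z_{R,S}(u,w)\le\lambda^p\}}|Du|^p\dz\le\iint_{Q\cap\{u\ne w\}}\big[\eta|Du|^p+c_\eta(\lambda^p+|F|^p)\big]\dz .
\]
\end{lemma}

\begin{proof}
It suffices to prove this for small $\eta$ and with $c\eta$ in place of the factor $\eta$. Choose a smooth $\zeta$ with $0\le\zeta\le1$ that equals $1$ on $Q'$, vanishes near the parabolic boundary of $Q$, and satisfies $|D\zeta|\le c/R$ and $|\partial_t\zeta|\le c/S$. Fix $\chi\in C_0^\infty((1,5),[0,1])$ with $\chi=1$ on $[2,4]$. For $j\in\N$ and $\tau\in\R$ write $s:=t-\tau$ and define
\[
k_\tau:=\zeta\cdot\beta\Big(\eta\log\frac{\rho^p/R^p+\sigma/S}{\lambda^p}\Big)\cdot\chi\Big(\eta\log\frac\sigma{\lambda^ps}\Big)\cdot\big(1-\beta(js)\big)\frac\eta s
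\]
for $s>0$, and $k_\tau:=0$ for $s\le0$. This weight is admissible. We apply Lemma~\ref{lem:energy} with $k_\tau$ and the time-independent map $b=w(\cdot,\tau)$, for which $|Db|\le c\lambda$. We move the term $\partial_tk_\tau E$ to the right, estimate it by its absolute value, and integrate over $\tau\in\R$. By Tonelli's theorem, it remains to estimate the $\tau$-integrals at a fixed point $(x,t)\in Q$.

Put $a:=u(x,t)$, $b_s:=w(x,t-s)$, $\rho_s:=\rho(a,b_s)$ and $\sigma_s:=\sigma(a,b_s)$. Only values of $s$ in
\[
\Sigma:=\big\{s>0:\ e^{1/\eta}\lambda^ps\le\sigma_s\le e^{5/\eta}\lambda^ps\big\}
\]
contribute. Suppose that $0<\lambda^ps\le e^{-1/\eta}\max\{\sigma_0,\sigma_s\}$. For small $\eta$, \eqref{eq:lip} then gives
\[
\ee(b_0,b_s)\le\lambda^ps\le\tfrac14\max\{\ee(a,b_0),\ee(a,b_s)\}.
\]
Since $\sqrt\ee$ is a metric, the two numbers in the maximum differ at most by a factor $4$. By Lemma~\ref{lem:elem}\,(i),
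\begin{equation}\label{eq:compare}
a\ne b_0,\qquad\sigma_s\approx\sigma_0,\qquad\rho_s\approx\rho_0,
\end{equation}
with constants independent of $\eta$. In particular, $\Sigma$ is empty if $u(x,t)=w(x,t)$.

Now let $u(x,t)\ne w(x,t)$ and put $\xi(s):=\eta\log\frac{\sigma_0}{\lambda^ps}$, so that $|\xi'(s)|=\eta/s$. The comparison \eqref{eq:compare} holds on $\Sigma\cup\{\xi\ge1\}$. For small $\eta$ we thus have $\eta|\log(\sigma_s/\sigma_0)|\le\frac12$ on this set. It follows that $\Sigma\subset\{0\le\xi\le6\}$, and so
\begin{equation}\label{eq:mass}
\int_\Sigma\frac\eta s\dd s\le6 .
\end{equation}
It also follows that the factor $\chi$ equals $1$ where $\frac52\le\xi\le\frac72$. If $Z_{R,S}(a,b_0)\le\lambda^p$, then for these $s$ we also have $\rho_s^p/R^p+\sigma_s/S\le c\lambda^p\le e^{1/\eta}\lambda^p$, so the first factor $\beta$ equals $1$. Therefore
\begin{equation}\label{eq:lower}
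\lim_{j\to\infty}\int_\R k_\tau\dd\tau\ge1\qquad\text{on }Q'\cap\{0<Z_{R,S}(u,w)\le\lambda^p\},
\end{equation}
and the limit is monotone.

On the support of $k_\tau$ we have $\rho_s/R\le c_\eta\lambda$ and $\sigma_s/S+\sigma_s/s\le c_\eta\lambda^p$. Differentiation by $\partial_1$ or $\partial_2$ produces a factor $\eta$, and $|js\,\beta'(js)|\le4$. Hence, uniformly in $j$,
\[
k_\tau+\frac{[k_\tau]}\eta\le c\,\frac\eta s\mathbf 1_\Sigma(s),\qquad
\frac{[k_\tau]_x|a-b_s|}\lambda+\frac{|\partial_tk_\tau|E(a,b_s)}{\lambda^p}\le c_\eta\,\frac\eta s\mathbf 1_\Sigma(s).
\]
By \eqref{eq:mass} and \eqref{eq:lower}, the left side of the asserted inequality is at most
\[
\iint_{Q\cap\{u\ne w\}}\big[c\eta|Du|^p+c|F|^p+c_\eta\lambda^p+c_\eta\lambda W^{p-1}\big]\dz .
\]
Young's inequality completes the proof.
\end{proof}

\section{Pointwise Poincar\'e type inequalities}\label{sec:poincare}

From here to the end of Section~\ref{sec:level}, $u$ is a weak solution in $Q=B\times I=Q_{2R,2S}(z_o)$, and $g\in L^p(I;W^{1,p}(B,\R^N))$ satisfies $\bm g^{q+1}\in W^{1,1}(I;L^1(B,\R^N))$. No boundary condition is imposed, and maximal functions refer to $Q$.

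\begin{definition}
A map $f$ is \emph{$\lambda$-compatible} at the points $z,z'$ if
\[
|f(z)-f(z')|\le\lambda|x-x'|\qquad\text{or}\qquad\ee\big(f(z),f(z')\big)\le\lambda^p|t-t'| .
\]
\end{definition}

Let $p_o:=\max\{1,p-1\}<p$. For a parameter $K\ge1$ we define
\begin{gather*}
\mathcal N:=\big(M_t|\partial_t\bm g^{q+1}|\big)^{\frac1p},\qquad\mathcal H:=M_x(|Dg|+\mathcal N),\qquad W_*:=\big(M_tW^{p-1}\big)^{\frac1{p-1}},\\
\mathcal M:=K^q\big(M_xW_*^{p_o}\big)^{\frac1{p_o}}+\big(K^{-1}M_xW_*^p\big)^{\frac1p}.
\end{gather*}
We fix representatives so that $\bm g^{q+1}(x,\cdot)$ is absolutely continuous for a.e.\ $x$. A point $(x,t)\in Q$ is called \emph{regular} if
\begin{itemize}
\item $u(\cdot,t)$ represents the value of $u\in C(\bar I;L^{q+1}(B))$ at $t$, and $W(\cdot,t)\le W_*(\cdot,t)$ a.e.\ in $B$;
\item $u(\cdot,t)$ and $g(\cdot,t)$ lie in $W^{1,p}(B)$ with gradients $Du(\cdot,t)$ and $Dg(\cdot,t)$, and $x$ is a Lebesgue point of both maps.
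\end{itemize}
Almost every point is regular. For $x\in B$ and $0<r\le2R$ we use the ball $B':=x+\frac r{2R}(B-x)$, which has radius $r$. If $x'\in B$, and if $|x-x'|<r$ or $r=2R$, then
\begin{equation}\label{eq:ball}
B'\subset B\cap B_{3r}(x)\cap B_{3r}(x').
\end{equation}

\begin{lemma}\label{lem:twopoint}
There is a constant $c_1\ge1$, independent of $K$, such that for all regular points $z,z'$ and all $\lambda>0$ the following holds.
\begin{enumerate}
\item[(i)] If $c_1\mathcal H\le\lambda$ at $z$ and $z'$, then $g$ is $\lambda$-compatible at $z,z'$.
\item[(ii)] If $c_1\mathcal M\le\lambda$ at $z$ and $z'$, and $|u(z)-u(z')|\le\lambda R$, then $u$ is $\lambda$-compatible at $z,z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $\ell:=|g(z)-g(z')|>\lambda|x-x'|$, and let $r:=\min\{\ell/\lambda,2R\}$. By \eqref{eq:riesz} and \eqref{eq:ball}, the function
\[
y\mapsto\frac{|g(y,t)-g(z)|+|g(y,t')-g(z')|}\ell+\frac{\mathcal N(y,t)}\lambda
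\]
has mean value at most $c/c_1$ on $B'$. Choose $y\in B'$ where it is at most $c/c_1$ and where $\bm g^{q+1}(y,\cdot)$ is absolutely continuous. For large $c_1$, Lemma~\ref{lem:elem}\,(ii) gives
\[
\ee\big(g(z),g(z')\big)\le c\,|\bm g^{q+1}(y,t)-\bm g^{q+1}(y,t')|\le c\,\mathcal N(y,t)^p|t-t'|\le\lambda^p|t-t'| .
\]

(ii) Write $a:=u(z)$, $b:=u(z')$, $f:=u(\cdot,t)$ and $h:=u(\cdot,t')$. Suppose that $\ell:=|a-b|>\lambda|x-x'|$. Put
\[
r:=\ell/\lambda\le R,\qquad\theta:=|a|+|b|\ge\ell,\qquad\Delta:=|f-a|+|h-b| .
\]
By \eqref{eq:riesz} and \eqref{eq:ball},
\begin{equation}\label{eq:Delta}
\fint_{B'}\frac\Delta\ell\dd y\le\frac c{c_1K^q}.
\end{equation}
Let $\psi_o\in C_0^\infty(B',[0,1])$ equal $1$ on $\frac12B'$, with $|D\psi_o|\le c/r$, and set
\[
\psi:=\psi_o\,\beta\Big(\frac{|f|+|h|}{2K\theta}\Big).
\]
We have $\psi=\psi_o$ where $\Delta\le\ell$. Hence \eqref{eq:Delta} gives $\fint_{B'}\psi\dd y\ge2^{-n-1}$ for large $c_1$.

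Where $\psi\ne0$, we claim that
\[
|\bm f^q-\bm a^q|+|\bm h^q-\bm b^q|\le c\,\theta^{q-1}\ell\cdot
\begin{cases}K^{q-1}\Delta/\ell&\text{if }q\ge1,\\ \Delta/\ell+(\Delta/\ell)^q&\text{if }q<1.\end{cases}
\]
For $q\ge1$ this follows from \eqref{eq:power} and $|f|+|h|\le4K\theta$. For $q<1$ we use $|\bm f^q-\bm a^q|\le c(|a|+\Delta)^{q-1}\Delta$ and $|a|+\Delta\ge\frac12\theta\min\{1,\Delta/\ell\}$, and likewise for $h$ and $b$.

On the other hand, $|\bm a^q-\bm b^q|\approx\theta^{q-1}\ell$. By \eqref{eq:Delta} and Jensen's inequality, we can therefore choose $c_1$ so large, independently of $K$, that
\[
\theta^{q-1}\ell\le c\,\Big|\fint_{B'}\psi\,(\bm f^q-\bm h^q)\dd y\Big| .
\]
We estimate the right side by \eqref{eq:slice}. Note that
\[
\Big|\int_t^{t'}|X|\dd\tau\Big|\le c|t-t'|\min\{W_*(\cdot,t),W_*(\cdot,t')\}^{p-1},\qquad
|D\psi|\le\frac c\ell\Big(\lambda+\frac{|Df|+|Dh|}K\Big).
\]
Using \eqref{eq:ball} once more, we obtain
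\begin{align*}
\ee(a,b)\le c\,\theta^{q-1}\ell^2
&\le c|t-t'|\fint_{B'}\Big[\lambda W_*(\cdot,t)^{p-1}+\frac{W_*(\cdot,t)^p+W_*(\cdot,t')^p}K\Big]\dd y\\
&\le c\,c_1^{1-p}\lambda^p|t-t'| .
\end{align*}
For large $c_1$ this is at most $\lambda^p|t-t'|$.
\end{proof}

\section{Lipschitz truncation}\label{sec:trunc}

\subsection{An extension lemma}

\begin{lemma}\label{lem:ext}
Let $\Gamma\subset\R^{n+1}$ be any set, and let $f\colon\Gamma\to\R^N$ be $\lambda$-compatible at every pair of its points. Then $f$ has an extension $w\colon\R^{n+1}\to\R^N$ that satisfies \eqref{eq:lip} with $c\lambda$ in place of $\lambda$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma\ne\emptyset$ and, after rescaling $x$ and $t$, that $\lambda=1$. Let $\Lambda\ge1$. Consider finite chains $(t_i,a_i)$ in $\R\times\R^N$ in which each step changes only one of the two entries. A step in $a$ has length $r_i=|a_i-a_{i-1}|$. A step in $t$ has the length $r_i$ determined by $\gamma_{a_i}(r_i)=\Lambda|t_i-t_{i-1}|$. The infimum of $\sum r_i$ over all chains joining two points defines a pseudometric $\mathsf d$. We claim that, for $\Lambda=\Lambda(N,q)$ large,
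\begin{equation}\label{eq:metric}
\ee(a,a')\le|t-t'|\quad\Longrightarrow\quad\mathsf d\big((t,a),(t',a')\big)\ge r:=2\sqrt N|a-a'| .
\end{equation}
Otherwise there is a chain with $\sum r_i<r$. Then $a\ne a'$, hence $t\ne t'$, and $|a_i-a|\le r$ for all $i$. By \eqref{eq:gamma} and \eqref{eq:e},
\[
\Lambda|t-t'|\le\sum_i\gamma_{a_i}(r_i)\le\sum_i\frac{r_i}r\gamma_{a_i}(r)\le c\gamma_a(r)\le c\,\ee(a,a')\le c|t-t'| .
\]
This is impossible for $\Lambda>c$, which proves \eqref{eq:metric}.

By compatibility and \eqref{eq:metric}, each component of the map $(z,a)\mapsto a$ is $1$-Lipschitz on the graph of $f$ with respect to the pseudometric $|x-x'|+\frac1{2\sqrt N}\mathsf d$. McShane's extension, applied to each component, gives $\Pi\colon\R^{n+1}\times\R^N\to\R^N$ with $\Pi(z,f(z))=f(z)$ on $\Gamma$ and
\[
|\Pi(z,a)-\Pi(z',a')|\le\sqrt N|x-x'|+\tfrac12\mathsf d\big((t,a),(t',a')\big).
\]
In particular, $\Pi(z,\cdot)$ is a contraction of $\R^N$. Let $w(z)$ be its fixed point. Then $w=f$ on $\Gamma$. Given $z,z'$, define $s\ge0$ by $\gamma_{w(z)}(s)=\Lambda|t-t'|$. A chain with two steps shows that
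\[
|w(z)-w(z')|\le\sqrt N|x-x'|+\tfrac12s+\tfrac12|w(z)-w(z')| .
\]
For $t=t'$ this is the first inequality in \eqref{eq:lip}, with constant $2\sqrt N$. For $x=x'$ it gives $\ee(w(z),w(z'))\le c\gamma_{w(z)}(s)\le c|t-t'|$.
\end{proof}

\subsection{Construction of the truncation}

Let $\mathcal D:=Z_{R,S}(u,g)^{1/p}+\mathcal H$. For a constant $c_2$ to be fixed in the next lemma, we put
\[
\D_\lambda:=\{z\in Q\text{ regular}:c_2\mathcal D(z)\le\lambda\},\qquad\D^\circ_\lambda:=\D_\lambda\cap\{c_1\mathcal M\le\lambda\}.
\]

\begin{lemma}\label{lem:trunc}
There are constants $c_2,c_3\ge1$, independent of $K$, such that for every $\lambda>0$ there is a map $w$ that satisfies \eqref{eq:lip} with $c_3\lambda$ in place of $\lambda$, and
\[
w=u\ \text{ on }\D^\circ_\lambda,\qquad Z_{R,S}(u,w)\le(c_3\lambda)^p\ \text{ on }\D_\lambda .
\]
\end{lemma}

\begin{proof}
Suppose that $u$ is not $\lambda$-compatible at two points $z,z'\in\D_\lambda$. Write $a:=u(z)$, $a':=u(z')$ and $\ell:=|a-a'|$. We first show that, for large $c_2$,
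\begin{equation}\label{eq:incomp}
\ell\le\lambda R,\qquad\ee(a,a')\le\lambda^pS .
\end{equation}
If $|u-g|\le\frac\ell4$ at both points, then by Lemma~\ref{lem:elem}\,(ii),
\[
|g(z)-g(z')|>\tfrac12\lambda|x-x'|,\qquad\ee\big(g(z),g(z')\big)>\tfrac1c\lambda^p|t-t'| .
\]
But $g$ is $\frac{c_1}{c_2}\lambda$-compatible at $z,z'$ by Lemma~\ref{lem:twopoint}\,(i), a contradiction for large $c_2$. So at one of the two points we have $\ell\le4|u-g|$, and there $\ee(a,a')\le c\,\ee(u,g)$ by Lemma~\ref{lem:elem}\,(i). Since $Z_{R,S}(u,g)\le(\lambda/c_2)^p$ on $\D_\lambda$, \eqref{eq:incomp} follows.

By \eqref{eq:incomp} and Lemma~\ref{lem:twopoint}\,(ii), $u$ is $\lambda$-compatible at every pair of points of $\D^\circ_\lambda$. Zorn's lemma provides a set $\Gamma$ that is maximal among the sets with this property and with $\D^\circ_\lambda\subset\Gamma\subset\D_\lambda$. Let $w$ be the extension of $u|_\Gamma$ from Lemma~\ref{lem:ext}. It is continuous, so measurability of $\Gamma$ is not needed.

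Let $z\in\D_\lambda\setminus\Gamma$. By maximality there is $z'\in\Gamma$ such that $u$ is not $\lambda$-compatible at $z,z'$. In the notation above, $w(z')=a'$ and
\[
|w(z)-w(x',t)|\le c\lambda|x-x'|\le c\ell,\qquad\ee\big(w(x',t),a'\big)\le c\lambda^p|t-t'|\le c\,\ee(a,a').
\]
Lemma~\ref{lem:elem}\,(i) gives first $|w(z)-a|\le c\ell$ and then $\ee(a,w(z))\le c\,\ee(a,a')$. By \eqref{eq:incomp}, $Z_{R,S}(u,w)\le c\lambda^p$ at $z$.
\end{proof}

\section{Proof of higher integrability}\label{sec:proof}

\subsection{Estimate on super-level sets}\label{sec:level}

For $j\in\N$ and $\eps\in(0,1]$ let
\[
\Psi_j(s):=s^p\min\{s,j\}^{\eps p},\qquad s\ge0 .
\]
Note that $\Psi_j(\Lambda s)\le\Lambda^{2p}\Psi_j(s)$ for $\Lambda\ge1$. As before, $Q':=Q_{R,S}(z_o)$.

\begin{lemma}\label{lem:level}
Let $\vartheta$ be the constant from Lemma~\ref{lem:absorb}. If $\eps$ is small in terms of $n,N,p,q,\nu,L$, then for all $j\in\N$,
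\[
\iint_{Q'}\Psi_j(|Du|)\dz\le\frac\vartheta2\iint_Q\Psi_j(|Du|)\dz+c\iint_Q\big[|Du|^p\mathcal D^{\eps p}+(\mathcal D+|F|)^{p(1+\eps)}\big]\dz .
\]
\end{lemma}

\begin{proof}
All level sets are taken in $Q$. For $\lambda>0$ let $w$ be the map from Lemma~\ref{lem:trunc}. Almost everywhere on $\{u=w\}$ we have $|Du|=|Dw|\le c_4\lambda$, where $c_4:=\sqrt n\,c_3$. Hence $0<Z_{R,S}(u,w)\le(c_3\lambda)^p$ a.e.\ on $\D_\lambda\cap\{|Du|>c_4\lambda\}$. Moreover, $\{u\ne w\}\subset Q\setminus\D^\circ_\lambda$. Lemma~\ref{lem:rough} with $c_3\lambda$ in place of $\lambda$ therefore yields
\begin{equation}\label{eq:level}
\begin{aligned}
\iint_{Q'\cap\{|Du|>c_4\lambda\}}|Du|^p\dz
&\le\iint_{\{c_2\mathcal D>\lambda\}}|Du|^p\dz+\eta\iint_{\{|Du|>\lambda\}}|Du|^p\dz\\
&\quad+c_\eta\iint_{\{|F|>\lambda\}}|F|^p\dz\\
&\quad+c_\eta\lambda^p\big(|\{c_2\mathcal D>\lambda\}|+|\{c_1\mathcal M>\lambda\}|\big).
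\end{aligned}
\end{equation}
The constants do not depend on $K$. By \eqref{eq:weak},
\[
\lambda^p|\{c_1\mathcal M>\lambda\}|\le c_K\lambda^{p-p_o}\iint_{\{c_KW_*>\lambda\}}W_*^{p_o}\dz+\frac cK\iint_{\{cW_*>\lambda\}}W_*^p\dz .
\]
We integrate over $\lambda\in(0,j)$ with respect to $\eps p\lambda^{\eps p-1}\dd\lambda$. Since $p_o<p$, Fubini's theorem gives
\[
\eps p\int_0^j\lambda^{p+\eps p-1}|\{c_1\mathcal M>\lambda\}|\dd\lambda\le\Big(c_K\eps+\frac cK\Big)\iint_Q\Psi_j(W_*)\dz .
\]
By \eqref{eq:weak} for $M_t$ and $\Psi_j'(s)\le2p\,s^{p-1}\min\{s,j\}^{\eps p}$,
\begin{align*}
\iint_Q\Psi_j(W_*)\dz&=\int_0^\infty\Psi_j'(s)\,|\{W_*>s\}|\dd s\\
&\le c\iint_QW^{p-1}\int_0^{cW}\min\{s,j\}^{\eps p}\dd s\dz\le c\iint_Q\Psi_j(W)\dz .
\end{align*}
Integrating \eqref{eq:level} in the same way, we arrive at
\begin{align*}
\iint_{Q'}\Psi_j(|Du|)\dz&\le c\Big[\eta+c_\eta\Big(\frac1K+c_K\eps\Big)\Big]\iint_Q\Psi_j(|Du|)\dz\\
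&\quad+c\iint_Q|Du|^p\mathcal D^{\eps p}\dz+c_{\eta,K}\iint_Q(\mathcal D+|F|)^{p(1+\eps)}\dz .
\end{align*}
We choose first $\eta$, then $K$, and finally the upper bound for $\eps$, so that the first coefficient is at most $\frac\vartheta2$.
\end{proof}

\subsection{The interior estimate}

Let $U$ be bounded and open, and let $I=(t_1,t_2)$. We call $Q_{R,S}(z_o)$ an \emph{inner cylinder} of $U\times I$ if $\overline B_R(x_o)\subset U$ and $t_1<t_o-S<t_o\le t_2$.

\begin{lemma}\label{lem:interior}
Let $\eps$ be small in terms of $n,N,p,q,\nu,L$. Let $F$ and $g$ satisfy \eqref{eq:data} on $U\times I$, and let $u$ be a weak solution there with $V:=|u|^p+|u|^{q+1}\in L^{1+\eps}(U\times I)$. Then for every inner cylinder $Q_{2R,2S}(z_o)$,
\[
\iint_{Q_{R,S}(z_o)}|Du|^{p(1+\eps)}\dz\le c_\eps\iint_{Q_{2R,2S}(z_o)}\big[Z_{R,S}(u,g)+G\big]^{1+\eps}\dz .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: finiteness.} In this step we use the comparison map $0$ in place of $g$. Apply Lemma~\ref{lem:weighted} with $\delta\equiv1$ and with a function $\zeta$ that vanishes near $t_1$ and equals $1$ on $Q_{2R,2S}(z_o)$. On the support of $\zeta$, the function $Y$ is comparable to $V$, uniformly in $\kappa\le1$. So the right side of \eqref{eq:weighted} stays bounded as $\kappa\downarrow0$, and Fatou's lemma gives
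\[
\iint_{Q_{2R,2S}(z_o)}|Du|^pV^\eps\dz<\infty .
\]
On a cylinder $Q_{2sR,2sS}(z_1)\subset Q_{2R,2S}(z_o)$, the function $\mathcal D$ belonging to the comparison map $0$ satisfies $\mathcal D^p\le s^{-p}(R^{-p}+S^{-1})V$. By Lemma~\ref{lem:level}, the integrable function $f=\Psi_j(|Du|)$ satisfies the hypothesis of Lemma~\ref{lem:absorb} with a finite $A$ independent of $j$. Letting $j\to\infty$, we find that $|Du|^{p(1+\eps)}$ is integrable on $Q_{R,S}(z_o)$. By a finite covering, it is integrable on every inner cylinder.

\emph{Step 2: the estimate.} Apply Lemma~\ref{lem:level} with the given $g$ on $Q=Q_{2sR,2sS}(z_1)\subset Q_{2R,2S}(z_o)$, and let $j\to\infty$. By Young's inequality,
\[
c|Du|^p\mathcal D^{\eps p}\le\tfrac\vartheta2|Du|^{p(1+\eps)}+c_\eps\mathcal D^{p(1+\eps)} .
\]
Since $M_x$ is bounded on $L^{p(1+\eps)}$ and $M_t$ on $L^{1+\eps}$,
\[
\iint_Q(\mathcal D+|F|)^{p(1+\eps)}\dz\le c_\eps s^{-2p}\iint_{Q_{2R,2S}(z_o)}\big[Z_{R,S}(u,g)+G\big]^{1+\eps}\dz .
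\]
By Step 1, Lemma~\ref{lem:absorb} applies to $f=|Du|^{p(1+\eps)}$ and gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
The space $L^\infty_tL^{q+1}_x\cap L^p_tW^{1,p}_{0,x}$ embeds into $L^{p(n+q+1)/n}$, see \cite[Chapter I, Proposition 3.1]{DB}. Hence $u\in L_{\mathrm{loc}}^{p(n+q+1)/n}(\Omega_T)$. This proves the last assertion of the theorem, and it shows that $|u|^p\in L^{1+\eps}_{\mathrm{loc}}$ for $\eps\le\frac1n$. Now apply Lemma~\ref{lem:interior} with $g\equiv a$ on cylinders $U\times I\Subset\Omega_T$.
\end{proof}

\subsection{Proof of the gradient estimate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\eps_o$ so that Lemmas~\ref{lem:boundary} and~\ref{lem:interior} apply. Constants may now depend on $c_H$ and $\eps$. By Lemma~\ref{lem:boundary} with $\zeta\equiv1$,
\[
\mathcal Y:=\frac{|u-g|^p}{d^p}+\frac{\ee(u,g)}t\in L^{1+\eps}(\Omega_T).
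\]
Since $d$ and $t$ are bounded, \eqref{eq:data} implies $|u|^p+|u|^{q+1}\in L^{1+\eps}(\Omega_T)$. Thus Lemma~\ref{lem:interior} can be used in $\Omega_T$.

Fix $z_o$, $R$ and $S$ as in the theorem. We cover $Q_{R,S}(z_o)\cap\Omega_T$ by a product of Whitney type coverings. Put
\[
r(x):=\tfrac18\min\{d(x),R\},\qquad s(t):=\tfrac18\min\{t,S\}.
\]
Both functions are $\frac18$-Lipschitz. By Vitali's lemma there are points $x_l\in\Omega\cap B_R(x_o)$ such that the balls $B_{r(x_l)}(x_l)$ cover this set and the balls $B_{r(x_l)/5}(x_l)$ are disjoint. On $B_{2r(x_l)}(x_l)$ we have $r\approx r(x_l)$, so these doubled balls have bounded overlap.

In time, let $\tau_0:=t_o$ and $\tau_{i+1}:=\tau_i-s(\tau_i)$, and keep the indices with $\tau_i>t_o-S$. The intervals $(\tau_{i+1},\tau_i]$ cover $(t_o-S,t_o)\cap(0,T)$. On $(\tau_i-2s(\tau_i),\tau_i)$ we have $s\approx s(\tau_i)$. These doubled intervals have bounded overlap, because $\tau_{i+3}<\tau_i-2s(\tau_i)$.

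Each $Q_{2r(x_l),2s(\tau_i)}(x_l,\tau_i)$ is an inner cylinder of $\Omega_T$ and is contained in $\widetilde Q:=Q_{5R/4,5S/4}(z_o)$. On it,
\[
Z_{r(x_l),s(\tau_i)}(u,g)\le c\big[\mathcal Y+Z_{R,S}(u,g)\big].
\]
We apply Lemma~\ref{lem:interior} on these cylinders and sum, which gives
\[
\iint_{Q_{R,S}(z_o)\cap\Omega_T}|Du|^{p(1+\eps)}\dz\le c\iint_{\widetilde Q\cap\Omega_T}\big[\mathcal Y+Z_{R,S}(u,g)+G\big]^{1+\eps}\dz .
\]
To bound the integral of $\mathcal Y^{1+\eps}$, we use Lemma~\ref{lem:boundary} on $\Omega\times(0,t_o)$. We take $\zeta=1$ on $\widetilde Q$ and $\zeta=0$ outside $B_{2R}(x_o)\times(t_o-2S,\infty)$, with $|D\zeta|\le c/R$ and $|\partial_t\zeta|\le c/S$. Then $Z_\zeta\le cZ_{R,S}(u,g)$, and \eqref{eq:local} follows.

Finally, take $t_o=T$ and let $R,S\to\infty$. Since $\mathcal Y\in L^{1+\eps}(\Omega_T)$, the function $Z_{R,S}(u,g)$ tends to zero in $L^{1+\eps}(\Omega_T)$. This proves \eqref{eq:global}.
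\end{proof}

\end{document}
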